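\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\DeclareMathOperator{\rt}{rt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}{Open Problem}

\begin{document}
\title[Bounding reset words by double counting]{Bounding the length of the shortest reset words\\by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2017, Szyku{\l}a improved the Pin--Frankl bound on the length of the shortest reset words of $n$-state synchronizing automata.
We give a short proof of his theorem.
It yields the bound $57n^3/343+n^2/7$, which is smaller than his for every $n$, and a polynomial algorithm finding a reset word within this bound.

Following Szyku{\l}a and Shitov, we build avoiding words from short compressing words.
We observe that all the copies of one compressing word together cost at most about $n^2/8$ letters.
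This count replaces the optimization in both earlier proofs.
A weighted form of it also recovers Shitov's coefficient, which is the best one known.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal{A}=(Q,\Sigma,\delta)$ be a complete deterministic finite automaton with $n=|Q|$ states.
The images of a state $q$ and of a subset $S\subseteq Q$ under a word $w$ are written $q\cdot w$ and $S\cdot w$.
The \emph{corank} of $w$ is $n-|Q\cdot w|$.
The word $w$ \emph{compresses} $S$ when $|S\cdot w|<|S|$, and it \emph{avoids} the states outside $Q\cdot w$.
Words of corank $n-1$ are called \emph{reset words}.
We always assume that $\mathcal{A}$ has one, that is, $\mathcal{A}$ is \emph{synchronizing}.

For $0\le r\le n-1$, let $\lambda_r$ be the least length of a word of corank at least $r$.
Thus $\lambda_0=0$, and $\lambda_{n-1}$ is the \emph{reset threshold} $\rt(\mathcal{A})$.

According to the \v{C}ern\'{y} conjecture, the automata from~\cite{Cerny}, whose reset threshold is $(n-1)^2$, are the worst possible.
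The known general upper bounds are cubic; see~\cite{Survey} for a recent account.
The classical one is due to Pin and Frankl and comes from the following theorem, whose standard proof is recalled in the last section.

\begin{theorem}[\cite{Frankl,Pin}]\label{thm:pf}
Every subset of $n-r\ge2$ states is compressed by some word of length at most $\binom{r+2}{2}$.
\end{theorem}

Hence $\lambda_{r+1}-\lambda_r\le\binom{r+2}{2}$.
The first $r$ of these bounds add up to $\binom{r+2}{3}$, and all $n-1$ of them add up to $(n^3-n)/6$.
So the \emph{saving}
$$\sigma=\frac{n^3-n}{6}-\rt(\mathcal{A})$$
is non-negative, and by using Theorem~\ref{thm:pf} only from corank $r$ onwards we get
\begin{equation}\label{eq:saving}
\sigma\ge\binom{r+2}{3}-\lambda_r\qquad(0\le r\le n-1).
\end{equation}

Trahtman~\cite{Trahtman} proposed to increase the corank of a word by putting an avoiding word in front of it, but the bound he used for the length of avoiding words turned out to be false~\cite{GJT}.
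Szyku{\l}a~\cite{Szykula} proved that a short word can either avoid or compress, and obtained the first cubic saving:
\begin{equation}\label{eq:szykula}
\rt(\mathcal{A})\le\frac{85059n^3+90024n^2+196504n-10648}{511104}.
\end{equation}
His proof starts with Theorem~\ref{thm:pf}, changes to avoiding words at a corank that depends on a parameter, and tunes the parameter to balance two cubic polynomials.
Shitov~\cite{Shitov} lowered the leading coefficient from about $0.1664$ to about $0.1654$, with an $o(n^3)$ error term.
He takes the cheaper of the two methods at every corank, which leads to an extremal problem in $\lfloor n/2\rfloor$ variables.

Our contribution is a proof of~\eqref{eq:szykula} with no such optimization.
The avoiding words are assembled from one list of compressing words, and we add up the lengths word by word in this list instead of corank by corank.
A word of length $\ell$ is needed only at the coranks from about $\ell/2$ to $n/2$, so its copies cost about $\ell(n-\ell)/2\le n^2/8$ letters.
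This is half of the corresponding cost in~\cite{Szykula}.
The gain is large enough to use avoiding words all the way from corank $0$ to $n/2$ and to finish with rough estimates.

The tools for a single step are not new.
Lemma~\ref{lem:avoid} is a variant of~\cite[Lemma~2]{Szykula}, and Lemma~\ref{lem:step} is a variant of~\cite[Theorem~2]{Shitov}, which rests on Trahtman's idea.
We prove both with one extra letter allowed.
This removes their boundary cases and the separate treatment of automata with a sink state.

The resulting bound, valid for every $n$, is
$$\frac{57}{343}n^3+\frac17n^2.$$
Its proof occupies Sections~\ref{sec:avoid} and~\ref{sec:bound}.
In the last section we show that the same count, taken with weights, gives Shitov's bound.

\section{Avoiding words}\label{sec:avoid}

We begin with the alternative between avoiding and compressing.

\begin{lemma}\label{lem:avoid}
Let $S,A\subseteq Q$, where $|S|\ge2$ and $A\ne\emptyset$.
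Then some word $w$ of length at most $n-|A|+1$ compresses $S$ or satisfies $A\nsubseteq S\cdot w$.
\end{lemma}
\begin{proof}
For a word $w$, define $x_w\in\mathbb{R}^Q$ by $x_w(q)=|\{p\in S\mid p\cdot w=q\}|$.
Appending a word $z$ acts linearly on these vectors, since $x_{wz}(q)=\sum_{p\cdot z=q}x_w(p)$.
Call $w$ \emph{good} if $x_w(q)\ne1$ for some $q\in A$.
A good word compresses $S$ or satisfies $A\nsubseteq S\cdot w$.
A reset word is good, because every entry of its vector is $0$ or $|S|$.

Let $w$ be a shortest good word, and let $w_i$ be its prefix of length $i$.
The vectors $x_{w_i}$ with $0\le i<|w|$ are equal to $1$ on $A$, and the vectors constant on $A$ form a space of dimension $n-|A|+1$.
If $|w|$ exceeds this dimension, then $x_{w_j}=\sum_{i<j}c_ix_{w_i}$ for some $j<|w|$ and some real numbers $c_i$.
Evaluating at a state of $A$ gives $\sum_{i<j}c_i=1$.
Write $w=w_jz$ and append $z$ to get
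$$x_w=\sum_{i<j}c_ix_{w_iz}.$$
The words $w_iz$ are shorter than $w$, so their vectors are equal to $1$ on $A$.
Then so is $x_w$, a contradiction.
\end{proof}

Thus a word whose image is hard to compress can be extended to an avoiding word, which in turn increases the corank.

\begin{lemma}\label{lem:step}
Let $0\le r<n/2$, and let $v$ be a word such that $|Q\cdot v|\ge2$ and no word of length at most $2r+1$ compresses $Q\cdot v$.
Then
$$\lambda_{r+1}\le\lambda_r+|v|+2r+1.$$
\end{lemma}
\begin{proof}
Take a word $u$ of length $\lambda_r$ and corank at least $r$.
We may assume that its corank is exactly $r$.
Let $A$ be the set of states that $u$ merges with no other state.
Then $n-r=|Q\cdot u|\le|A|+(n-|A|)/2$, so $|A|\ge n-2r>0$.

Lemma~\ref{lem:avoid} with $S=Q\cdot v$ gives a word $w$ of length at most $2r+1$.
It cannot compress $Q\cdot v$, so $vw$ avoids some $q\in A$.
Since $u$ maps no other state to $q\cdot u$, we have $Q\cdot vwu\subseteq(Q\cdot u)\setminus\{q\cdot u\}$.
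Hence $vwu$ has corank at least $r+1$.
\end{proof}

\section{Bound on reset threshold}\label{sec:bound}

Define the \emph{greedy factors} $g_1,\ldots,g_{n-1}$ successively: $g_i$ is a shortest word compressing $Q\cdot g_1\cdots g_{i-1}$, or the empty word if this set is a singleton.
Let $\rho\le n-1$ be the largest integer such that $|g_i|\le n$ for all $i\le\rho$.
The word $g_1\cdots g_\rho$ has corank at least $\rho$, so
\begin{equation}\label{eq:greedy}
\lambda_\rho\le\rho n.
\end{equation}
This gives a saving when $\rho$ is large.
The next lemma gives one when $\rho$ is small.
Put $h=\lfloor n/2\rfloor$ and $m=2h+1$, and note that $m\ge n$.

\begin{lemma}\label{lem:count}
If $\rho<n-1$, then $\lambda_h\le h^2+\rho m^2/8$.
\end{lemma}
\begin{proof}
Let $0\le r<h$.
Since $|g_{\rho+1}|>n>2r+1$, there is a first factor $g_j$ longer than $2r+1$, and $j\le\rho+1$.
By the choice of $g_j$, Lemma~\ref{lem:step} applies to $v=g_1\cdots g_{j-1}$.
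Therefore (cf.~\cite[Theorem~5]{Shitov}),
\begin{equation}\label{eq:step}
\lambda_{r+1}-\lambda_r\le2r+1+\sum_{\substack{i\le\rho\\|g_i|\le2r+1}}|g_i|.
\end{equation}

Sum these inequalities over $r$.
The terms $2r+1$ add up to $h^2$.
A factor of length $\ell$ is counted only when $(\ell-1)/2\le r\le h-1$, hence at most $(m-\ell)/2$ times.
So each of the $\rho$ factors contributes at most $\ell(m-\ell)/2\le m^2/8$.
\end{proof}

It remains to compare $\rho$ with $n/7$.

\begin{theorem}\label{thm:main}
Every synchronizing automaton $\mathcal{A}$ with $n$ states satisfies
$$\rt(\mathcal{A})\le\frac{57}{343}n^3+\frac17n^2<\frac{85059n^3+90024n^2+196504n-10648}{511104}.$$
\end{theorem}
\begin{proof}
The middle expression equals $n^3/6-n^2(n-294)/2058$, so for the first inequality it is enough to show that
$$\sigma\ge\frac{n^2(n-294)}{2058}.$$
As $\sigma\ge0$, we may assume that $n>294$.

If $\rho\ge n/7$, then \eqref{eq:saving} and \eqref{eq:greedy} give
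$$\sigma\ge\rho\left(\frac{\rho^2}{6}-n\right)\ge\frac n7\left(\frac{n^2}{294}-n\right)=\frac{n^2(n-294)}{2058}.$$

If $\rho<n/7$, then we use \eqref{eq:saving} with $r=h$.
Since $\binom{h+2}{3}\ge(h+\frac12)^3/6\ge nm^2/48$, Lemma~\ref{lem:count} gives
$$\sigma\ge\frac{nm^2}{48}-\frac{nm^2}{56}-\frac{n^2}{4}\ge\frac{n^2(n-84)}{336}>\frac{n^2(n-294)}{2058}.$$

The second inequality holds term by term: $57/343<0.1662<85059/511104$, $1/7<90024/511104$, and $0<196504n-10648$.
\end{proof}

As in~\cite{Szykula}, the bound is constructive.

\begin{proposition}
There is a polynomial algorithm that finds a reset word of length at most $57n^3/343+n^2/7$.
\end{proposition}
\begin{proof}
A shortest word compressing a given subset is found by breadth-first search on pairs of states.
This provides the greedy factors and the words of Theorem~\ref{thm:pf}.
The construction in Lemma~\ref{lem:step} works for any word $u$ of corank at least $r$, so we apply it to the word built so far, with the same estimates of length.

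It remains to find a shortest good word in Lemma~\ref{lem:avoid}.
Search breadth-first from the empty word, keep a word only if its vector is outside the span of those already kept, and extend only the kept words.
At most $n$ words are kept.
By induction on $i$, the vector of any word of length at most $i$ is a linear combination of the vectors of kept words of length at most $i$.
The coefficients add up to $1$, because the entries of every $x_w$ add up to $|S|$.
So if some word of length at most $i$ is good, then some kept word of length at most $i$ is good.
\end{proof}

\section{Further remarks and an open problem}

\noindent\textbf{$\bullet$ Compressing a subset}:
For completeness, we recall the polynomial proof of Theorem~\ref{thm:pf} (cf.~\cite{Blokhuis}).
It does not require the automaton to be strongly connected.

Let $a_1\cdots a_\ell$ be a shortest word compressing a subset $S$ of size $n-r$, and let it merge distinct states $p,q\in S$.
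For $0\le i<\ell$, let $S_i,p_i,q_i$ be the images of $S,p,q$ under $a_1\cdots a_i$.
Then $|S_i|=n-r$ and $p_i\ne q_i$.
For $i<j$ we have $\{p_j,q_j\}\nsubseteq S_i$, since otherwise the letters $a_{i+1},\ldots,a_j$ could be deleted.
Identify $Q$ with $\{1,\ldots,n\}$ and put
$$F_i(x,y)=\prod_{t\in Q\setminus S_i}(x-t)(y-t).$$
The value $F_i(p_j,q_j)$ is zero for $i<j$ and non-zero for $i=j$, so these $\ell$ polynomials are linearly independent.
They lie in the space of symmetric polynomials of degree at most $r$ in each variable, whose dimension is $\binom{r+2}{2}$.

\medskip
\noindent\textbf{$\bullet$ Counting with weights}:
If the inequalities~\eqref{eq:step} are summed with suitable weights, we obtain the coefficient of~\cite{Shitov} by a direct calculation.
The weights below were chosen to match the extremal point found there.
This refinement is not needed for Theorem~\ref{thm:main}.

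\begin{proposition}[cf.~\cite{Shitov}]
We have $\rt(\mathcal{A})\le\left(\frac{7}{48}+\frac{15625}{798768}\right)n^3+O(n^2)$.
\end{proposition}
\begin{proof}
Let $n$ be large and put $\nu=n/258$.
The claim is equivalent to $\sigma\ge21844\nu^3-O(n^2)$, and $21844\nu^3<n^3/786$.
If $\rho<n/7$ or $\rho>n/4$, then the estimates in the proof of Theorem~\ref{thm:main} give $\sigma\ge n^3/384-O(n^2)$.
So let $n/7\le\rho\le n/4$.

The numbers $s_r=\binom{r+2}{2}-(\lambda_{r+1}-\lambda_r)$ are non-negative and add up to $\sigma$.
Put $y_r=500\nu^2/r^2$ for $\rho\le r<125\nu$, and $y_r=1$ for $125\nu\le r<h$.
As $\rho>36\nu$, all the weights are at most $1$, and \eqref{eq:greedy} gives
$$\sigma\ge\frac{\rho^3}{6}-\rho n+\sum_{r=\rho}^{h-1}y_rs_r.$$

We estimate $s_r$ by~\eqref{eq:step}.
Up to an error of $O(1)$, a factor of length $\ell\ge1$ is counted with total weight at most
$$4\nu+\int_{\ell/2}^{125\nu}\frac{500\nu^2}{x^2}\,dx=\frac{1000\nu^2}{\ell}$$
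if $\ell\le250\nu$, and at most $(258\nu-\ell)/2\le1000\nu^2/\ell$ if $250\nu<\ell\le n$.
So each of the $\rho$ factors costs at most $1000\nu^2+O(n)$.
On the other hand,
$$\sum_{r=\rho}^{h-1}y_r\binom{r+2}{2}=250\nu^2(125\nu-\rho)+\frac{129^3-125^3}{6}\nu^3+O(n^2).$$
Altogether,
$$\sigma\ge\frac{\rho^3}{6}-1250\nu^2\rho+\left(31250+\frac{129^3-125^3}{6}\right)\nu^3-O(n^2).$$
The main term is smallest at $\rho=50\nu$, where it equals $21844\nu^3$.
\end{proof}

\medskip
\noindent\textbf{$\bullet$ Reaching corank $n/2$}:
The bound in Lemma~\ref{lem:count} can be cubic only because every step pays for a new copy of $v$.
A positive answer to the following question would give $\rt(\mathcal{A})\le7n^3/48+o(n^3)$ by~\eqref{eq:saving}.
Such an answer would follow from the conjectured linear bound on the length of avoiding words (see~\cite{Survey}).

\begin{openproblem}
Is $\lambda_{\lfloor n/2\rfloor}=o(n^3)$, uniformly over all synchronizing $n$-state automata?
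\end{openproblem}

\end{document}
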